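\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Symplectic toric orbifolds up to symplectomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compact symplectic toric orbifolds are classified up to equivariant symplectomorphism by labelled polytopes. Call a labelled polytope centred if it has an interior point from which every facet with label $1$ is at maximal lattice distance. The polytope of a monotone orbifold is centred.

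We prove that an orbifold with a centred polytope has only one toric structure, so that the polytope is a complete invariant of the symplectic orbifold alone. The bound on the distances is sharp.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that, for a large class of symplectic toric orbifolds, the torus action can be recovered from the symplectic form.

\medskip
\noindent{\bf Theorem }{\em Symplectic toric orbifolds with centred polytopes, and in particular all monotone ones, are classified by their labelled polytopes up to arbitrary symplectomorphism.}
\medskip

Lerman and Tolman \cite{LT1,LT2}, extending work of Delzant \cite{D}, proved that labelled polytopes classify symplectic toric orbifolds up to {\em equivariant} symplectomorphism. McDuff asked whether equivariance can be dropped for monotone {\em manifolds} \cite[Question 1.11]{M}. This was proved for Bott manifolds in \cite{CLMP}, and recently for all monotone manifolds in \cite{U}. The theorem above extends that result to orbifolds. It also replaces monotonicity by a weaker condition, which imposes only inequalities on the facets with label greater than $1$. Some condition is needed:

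\begin{example}\label{example}
Let $O$ be the orbifold obtained from $\CP^1=\{[s:t]\}$ by making both poles cone points of order $m\ge1$. Let $w>2$. Give $O$ area $w-2$, and give a line in $\CP^2$ area $2$. By Moser's argument the suborbifolds
$$X_\tau=\{s^2u_0+t^2u_1+\tau st\,u_2=0\}\subset O\times\CP^2$$
are all symplectomorphic. The orbifold $X_1$ is $O\times\CP^1$, with a rectangle of width $w$ and height $2$ as its polytope. The orbifold $X_0$ is also toric, but its polytope is a trapezoid with parallel sides of lengths $w\pm2$. In both polytopes the horizontal sides have label $1$ and the other two sides have label $m$.
\end{example}

We now fix the terminology. Orbifolds are effective, as in \cite{LT1}. A {\em symplectic toric orbifold} $(M,\omega,T)$ is a compact connected symplectic orbifold with an effective Hamiltonian action of a torus of half its dimension. An {\em isomorphism} is a symplectomorphism which is equivariant for some isomorphism of the tori. Let $\ell\subset\ft$ be the lattice of $T$. The moment polytope is
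$$P=\{\alpha\in\ft^*\mid \langle\alpha,y_i\rangle\ge\eta_i,\ 1\le i\le N\},$$
where the $y_i\in\ell$ are the primitive inward normals to the facets. The {\em label} $m_i$ is the order of the orbifold structure group over the interior of the $i$th facet. Labelled polytopes are {\em isomorphic} if a lattice isomorphism and a translation carry one to the other and preserve the labels.

The {\em lattice distance} from $\alpha$ to the $i$th facet is $\langle\alpha,y_i\rangle-\eta_i$. We call $P$ {\em centred} if there are an interior point $\alpha$ and a number $\lambda$ such that
$$\langle\alpha,y_i\rangle-\eta_i\le\lambda\quad\text{for all $i$, with equality whenever $m_i=1$.}$$
The orbifold is {\em monotone} if $[\omega]=\lambda c_1(M)$ with $\lambda>0$. Equivalently, some point is at lattice distance $\lambda/m_i$ from the $i$th facet for every $i$. Thus monotone orbifolds have centred polytopes. Finally, $\Pic(M)$ is the group of complex line orbibundles on $M$.

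Here is the main theorem in its precise form.

\begin{theorem}\label{main}
Let $M$ and $M'$ be symplectic toric orbifolds, and assume that the polytope of $M$ is centred. For every symplectomorphism $f:M'\to M$ there is an isomorphism of symplectic toric orbifolds $M'\to M$ which induces the same map $\Pic(M)\to\Pic(M')$ as $f$.

In particular, $M$ and $M'$ are symplectomorphic if and only if their labelled polytopes are isomorphic.
\end{theorem}

Since the rational cohomology of $M$ is generated in degree two, we obtain:

\begin{corollary}
Any two $n$-tori with effective Hamiltonian actions on a compact connected monotone symplectic orbifold of dimension $2n$ are conjugate by a symplectomorphism which acts trivially on rational cohomology.
\end{corollary}

\begin{remark}
For $m>1$, the rectangle in Example \ref{example} is centred exactly when $w\le2$, and the theorem fails for every $w>2$. So the inequality in the definition cannot be weakened by any factor $1+\epsilon$. The case $m=1$ shows the same for the equality. We do not classify the remaining toric orbifolds up to symplectomorphism. In particular, \cite{U} also shows that a symplectic manifold has at most one Fano toric structure, and we do not prove this for orbifolds whose polytopes are not centred.
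\end{remark}

The facets with label greater than $1$ can be seen in the singular set, and the problem is to find the others. For orbifolds, twisted sectors of age less than one give rise to a mirror map, which can be nontrivial even in the Fano case \cite[\S2.6]{CCIT}. Our proof uses no orbifold Gromov--Witten theory. We turn one orbit of $M'$ into a monotone Lagrangian torus in a vector space of which an open part of $M$ is a quotient. The analogue of the mirror map appears as a set of correction terms in the disc potential of this torus. The main step, in section \ref{sec.algebra}, shows that they vanish.

\section{Lifting a symplectomorphism}

In this section we lift $f$ to the vector spaces from which $M$ and $M'$ are constructed, and record what the lift preserves.

Let $T^N=\R^N/\Z^N$ act on $\C^N$ with moment map $\mu=(\pi|z_1|^2,\dots,\pi|z_N|^2)$. Put $b_i=m_iy_i$. Let $K$ be the kernel of the map $T^N\to T$ given by $e_i\mapsto b_i$; its Lie algebra $\fk$ is the space of linear relations among the $b_i$. Let $D_i$ be the character of $K$ on the $i$th coordinate. We use the same symbol for its image in $\fk^*$. By \cite{LT1}, $M=Z/K$, where $Z$ is a level set $\mu_K^{-1}(c)$ of $\mu_K=\sum\mu_iD_i$. Multiplying the lattice distances by the labels identifies $P$ with
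$$P_c=\{x\in\R^N_{\ge0}\mid \textstyle\sum x_iD_i=c\}.$$
We call a set of indices a {\em face} if the corresponding facets have a common point.

The manifold $Z$ is homotopy equivalent to the complement in $\C^N$ of subspaces of complex codimension at least two, so it is $2$-connected. Therefore $\Pic(M)=H^2_K(Z;\Z)=\Hom(K,S^1)$ and $H^1_K(Z;\Z)=0$. The class $D_i$ is dual to $\{z_i=0\}$, and $c_1(M)=\sum D_i$ and $[\omega]=c$. Put
$$B=\{i\mid m_i=1\},\qquad J=\{i\mid m_i>1\}.$$
Primes denote the same objects for $M'$.

\begin{lemma}\label{lift}
Let $f:M'\to M$ be a symplectomorphism, and identify $K'$ with $K$ by means of $f^*:\Pic(M)\to\Pic(M')$. Then $N'=N$ and $c'=c$, and $f$ lifts to a $K$-equivariant symplectomorphism
$$\Phi:(\mu'_K)^{-1}(\mathcal B)\to\mu_K^{-1}(\mathcal B)$$
which preserves the moment maps, where $\mathcal B$ is a ball about $c$. After renumbering the facets of $P'$:
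\begin{enumerate}
\item $m_i'=m_i$ for all $i$. For $i\in J$, the map $\Phi$ preserves $\{z_i=0\}$, and $D_i'=D_i$.
\item $\sum_{i\in B}D_i'=\sum_{i\in B}D_i$.
\item There is a rational $\delta^0\in\fk$ on which all $D_i$ and all $D_i'$ are positive.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $K$ is a product of circles and cyclic groups. Since $H^1=0$, a principal $K$-bundle over $M'$ is determined by its associated line bundles. So $f$ lifts to an equivariant diffeomorphism $Z'\to Z$, which preserves the restricted two-forms. The equivariant coisotropic embedding theorem extends it to $\Phi$. We have $c'=c$ because $f^*[\omega]=[\omega']$.

The elements of $K$ which fix the hyperplane $z_i=0$ form a cyclic group $R_i$ of order $m_i$. The map $\Phi$ matches the fixed sets of elements of $K$, and their symplectic coorientations. This gives (1). Then (2) follows from $f^*c_1=c_1$. For (3), take a rational approximation to the functional $D\mapsto\int_MD\,\omega^{\dim T-1}$ on $\fk^*=H^2(M;\R)$.
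\end{proof}

We choose $\mathcal B$ so small that the faces of both polytopes are the same at all levels in $\mathcal B$. Our aim is to show that the lists $(D_i)$ and $(D_i')$ agree up to order.

From now on $P$ is centred, and we rescale so that $\lambda=1$. Then $P_c$ contains a point $x^0$ with $x^0_i=1$ for $i\in B$ and $0<x^0_i\le m_i$ for $i\in J$. Decrease the latter coordinates slightly, and replace $M$ and $M'$ by the reduced spaces at the new level. These are again identified by $\Phi$, and our aim is unchanged. So we may assume that
\begin{equation}\label{centre}
x^0_i=1\quad(i\in B),\qquad 0<x^0_i<m_i\quad(i\in J).
\end{equation}
By Lemma \ref{lift}, $x^0$ also lies in $P'_c$.

Every $v\in\ell$ can be written uniquely as $\sum\beta_i(v)b_i$, where $\beta(v)\in\Q^N_{\ge0}$ is supported on a face. Define
$$\deg v=1-\langle\beta(v),x^0\rangle,\qquad S=\{v\in\ell\mid\deg v>0\}.$$
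The set $S$ is finite. It contains $0$, and it contains $y_i$ for $i\in J$. For $s\in S$ write $\beta_s=\beta(s)$ and $g_s=\exp\beta_s\in K$.

\begin{lemma}\label{sectors}
There is a degree-preserving bijection $s\mapsto s'$ from $S$ to $S'$ with the following properties, where $\beta'_s=\beta'(s')$.
\begin{enumerate}
\item $\exp\beta'_s=g_s$. The vectors $\beta_s$ and $\beta'_s$ have the same entries in $J$, and the same sum of entries in $B$.
\item Let $s\ne0$, and let $\bar x\in P'_c$ vanish exactly on the support of $\beta'_s$. After composing $\Phi$ with an equivariant Hamiltonian diffeomorphism supported arbitrarily close to $\mu^{-1}(\bar x)$, we may assume that $\langle\beta_s,\mu\rangle\circ\Phi=\langle\beta'_s,\mu\rangle$ near $\mu^{-1}(\bar x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\beta=\beta_s$. Its entries in $B$ lie in $[0,1)$. Let $\beta'$ be the vector with the same entries in $J$, with entries in $[0,1)$ in $B$, and with $\exp\beta'=g_s$. Let $G\subset K$ be generated by $g_s$ and by the $R_i$ with $\beta_i>0$. Its fixed spaces $C$ and $C'$ in the two copies of $\C^N$ are cut out by the coordinates in the supports of $\beta$ and $\beta'$. Since $C$ meets $Z$, the space $C'$ meets $Z'$. So $\beta'$ is supported on a face, and $\beta'=\beta'(s')$ for some $s'\in\ell'$.

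Polar decomposition deforms $d\Phi$ equivariantly to a unitary isomorphism between the normal bundles of $C'$ and $C$. This isomorphism matches the characters of $G$. A normal coordinate $i\in J$ is the only one on which $R_i$ acts nontrivially. For a normal coordinate $i\in B$, the entry $\beta_i$ is determined by the action of $g_s$. Hence the isomorphism intertwines the circle actions $\exp t\beta'$ and $\exp t\beta$. This gives (1) and $\deg s'=\deg s$. The same construction for $\Phi^{-1}$ gives the inverse of $s\mapsto s'$.

By the equivariant symplectic neighbourhood theorem, the germ of $\Phi$ along $C'$ is isotopic to a germ which intertwines the two circle actions. The isotopy runs through $K$-equivariant symplectic germs which agree on $C'$. It is Hamiltonian, since it is stationary on $C'$. Cutting off its invariant Hamiltonian gives (2).
\end{proof}

\section{Holomorphic discs}

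In this section we recall two standard facts about monotone Lagrangian tori, and derive two consequences which do not involve orbifolds. We write $|k|$ for the sum of the entries of a vector $k$, and $\one=(1,\dots,1)$.

Our ambient manifolds $X$ carry a K\"ahler structure $J_0$ with an exhausting plurisubharmonic function. Almost complex structures are compatible, and equal to $J_0$ outside a compact set. By the maximum principle all the curves we use then stay in a compact set. We call a Lagrangian torus $\Lambda\subset X$ {\em monotone} if the area of every class in $H_2(X,\Lambda)$ is half its Maslov index. Fix a spin structure on $\Lambda$. For a class $k$ of Maslov index $2$, let $n_k$ be the signed number of holomorphic discs in this class through a generic point of $\Lambda$. For a character $\zeta:H_2(X,\Lambda)\to\C^*$ put
$$W(\zeta)=\sum_kn_k\zeta^k,\qquad \nabla W(\zeta)=\sum_kn_k\zeta^k\,k\ \in H_2(X,\Lambda;\C).$$
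The function $W$ is the {\em potential} of $\Lambda$. For the following facts see \cite{BC1,BC2,Sh}, and \cite{RS} for noncompact manifolds.

\begin{itemize}
\item[(F1)] The sums are finite, and $n_k$ does not depend on the almost complex structure. If $n_k\ne0$, the class $k$ contains a holomorphic disc for every almost complex structure. The potential of $\mu^{-1}(\one)\subset\C^n$ is $\sum\pm\zeta_a$; see \cite{C}.
\item[(F2)] Suppose that $\nabla W(\zeta)$ has zero boundary in $H_1(\Lambda;\C)$. Then the Floer homology of $(\Lambda,\zeta)$ is nonzero, so $\Lambda$ is not displaceable. It is a unital algebra over the quantum cohomology of $X$, with Novikov variables specialized by $\zeta$. The image in $H^2(X)$ of a class $h\in H^2(X,\Lambda)$ acts on it by the scalar $\langle h,\nabla W(\zeta)\rangle$.
\end{itemize}
Orientation conventions affect only signs which we write as $\pm$.

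Part (1) of the next lemma is a case of a bound of Shelukhin, Tonkonog and Vianna \cite{STV}. The proof is a form of the ``no escape'' argument of \cite{AS}.

\begin{lemma}\label{local}
Let $Q\subset\R^n_{\ge0}$ be relatively open, and let $\mu^{-1}(Q)\subset\C^n$ be symplectically embedded in $X$. Suppose that $\Lambda=\mu^{-1}(o)$ is a monotone torus in $X$, that $H_2(X,\Lambda)$ injects into $H_1(\Lambda)=\Z^n$, and that each class $k$ has area $\langle k,o\rangle$. Let the segment $[o,x]$ lie in $Q$.
\begin{enumerate}
\item If all entries of $x$ are positive and $n_k\ne0$, then $\langle k,x\rangle\ge0$.
\item If $x_j$ is the only zero entry of $x$, then $n_{e_j}=\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the preimage under $\mu$ of a thin ellipsoid containing the segment in its interior. The form $\vartheta=\sum(\mu_a-x_a)d\theta_a$ is a smooth primitive of $\omega$ on $\mathcal D$. Its Liouville field projects to the radial field centred at $x$, so $\mathcal D$ is a Liouville domain. Choose an almost complex structure of contact type on a collar of $\partial\mathcal D$ which misses $\Lambda$. Let $\chi$ be a nondecreasing function of the collar coordinate, equal to $0$ near the inner end and $1$ near the outer end. Extend $\Omega=d(\chi\vartheta)$ by $0$ inside the collar and by $\omega$ outside it. This form is nonnegative on complex lines, and positive where $\chi>0$. For a holomorphic disc $u$ in the class $k$, Stokes' theorem gives
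$$0\le\int u^*\Omega=\langle k,o\rangle-\int_{\partial u}\vartheta=\langle k,x\rangle.$$
This proves (1).

In case (2) the integral vanishes for $k=e_j$, so all discs in this class stay in the region $\chi=0$. They have minimal area, so they are simple \cite{La}, and they can be made regular by a perturbation inside this region. Thus $n_{e_j}$ depends only on $\mathcal D$. We may compute it for the standard embedding of $\mathcal D$ in $\C\times T^*T^{n-1}$, where it is $\pm1$.
\end{proof}

The next result says that Batyrev's relations \cite{Ba} hold for every invariant monotone torus. This is in line with Teleman's picture of gauged Floer theory \cite{T}. As in \cite{KLZ}, we use a finite dimensional Borel construction. For $p\in\C^A$ and $d\in\Z^A$ write $p^d=\prod p_a^{d_a}$.

\begin{proposition}\label{horn}
Let $G\subset T^A$ be a subtorus whose lattice $L\subset\Z^A$ contains a vector with positive entries. Let $\Lambda\subset\C^A$ be a $G$-invariant monotone torus, on which $G$ acts as a subgroup of translations. Let $d\mapsto d'$ be the orbit map $L\to H_1(\Lambda)=H_2(\C^A,\Lambda)$, extended linearly. If $\nabla W(\zeta)=p'$ for some $p\in L_\C$, then all $p_a$ are nonzero, and
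$$\zeta^{d'}=\pm p^d\qquad\text{for all }d\in L.$$
\end{proposition}

\begin{proof}
Since $\Lambda$ is displaceable, $p\ne0$ by (F2). Choose a basis $d^1,\dots,d^\kappa$ of $L$ consisting of vectors with positive entries. By adding positive multiples of basis vectors to one another, we arrange that all coordinates of $p$ in this basis are nonzero. Fix an integer $r>2\sum|d^\alpha|$.

{\em Step 1: an auxiliary manifold.} Let the circle $d^\alpha$ of $G$ act with weight $-1$ on the $\alpha$th factor of $(\C^r)^\kappa$. Let $X$ be the reduction of $\C^A\times(\C^r)^\kappa$ by $G$ at the level
$$\pi|w_\alpha|^2=r-|d^\alpha|+\langle d^\alpha,\mu(z)\rangle,\qquad 1\le\alpha\le\kappa.$$
It is the total space of a sum of negative line bundles over $(\CP^{r-1})^\kappa$, so it has an exhausting plurisubharmonic function.

An orbit of the circle $d$ in $\Lambda$ has area $\langle d,\mu\rangle$ and Maslov index $2|d|$. So $\Lambda\times\mu^{-1}(\one)$ lies in the level set, and its quotient $\bar\Lambda\subset X$ is a Lagrangian torus. The level set is $2$-connected, and $\bar\Lambda$ lies over an affine chart of the base. Hence $H^2(X)$ restricts to zero on $\bar\Lambda$, and
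$$H_2(X,\bar\Lambda)=H_1(\Lambda)\oplus(\Z^r)^\kappa,$$
with areas and Maslov indices computed upstairs. Thus $\bar\Lambda$ is monotone. A line in the $\alpha$th factor of the base has class $\Gamma_\alpha=(-(d^\alpha)',\one_\alpha)$ and Chern number $r-|d^\alpha|$.

{\em Step 2: the potential of $\bar\Lambda$.} A $J_0$-holomorphic disc on $\bar\Lambda$ lifts to $\C^A\times(\C^r)^\kappa$. By solving a Dirichlet problem, we find a holomorphic map to $G_\C$ which moves the boundary of the lift into the level set. The lift is then a pair of discs, with boundaries on $\Lambda$ and on $\mu^{-1}(\one)$. If the total area is $1$, one of the two is constant.

If the first is constant, we get the standard discs of the product torus. They are regular, and each of the $r\kappa$ classes $(0,e_{\alpha j})$ contributes $\pm1$.

To count the classes $(k,0)$, change $J_0$ in the vertical directions only. The discs then lie in fibres. A fibre which meets $\bar\Lambda$ is symplectically the pair $(\C^A,\Lambda)$. Take the structure on it to be regular, and standard on a large spherical shell, which no disc of area $1$ can cross. The normal operator is $\bar\partial$ on a trivial bundle with constant real boundary condition, so the discs are also regular in $X$. With compatible spin structures the count is $\sigma n_k$, for a fixed sign $\sigma$. Hence the potential of $\bar\Lambda$ is
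$$\sigma W(\zeta)+\sum_{\alpha,j}\pm\zeta_{\alpha j}.$$

{\em Step 3: the relations.} We have $H^*(X)=\C[h_1,\dots,h_\kappa]/(h_1^r,\dots,h_\kappa^r)$. Every $\Gamma_\beta$ has Chern number greater than $r/2$. So, for degree reasons, the quantum cohomology has relations
$$h_\alpha^{*r}=\sum_\beta q^{\Gamma_\beta}R_{\alpha\beta}(h),$$
where $R_{\alpha\beta}$ is a homogeneous polynomial of degree $|d^\beta|$. In that degree the quantum and classical products agree.

Write $\sigma p=-\sum t_\alpha d^\alpha$. Extend $\zeta$ by $\zeta_{\alpha j}=\pm t_\alpha$, so that the gradient of the potential of $\bar\Lambda$ is $\sum t_\alpha\Gamma_\alpha$. Then (F2) gives
\begin{equation}\label{relation}
t_\alpha^r=\sum_\beta\pm\zeta^{-(d^\beta)'}\,t_\beta^r\,R_{\alpha\beta}(t).
\end{equation}
Let $E_\beta(t)=p^{d^\beta}$, a polynomial of degree $|d^\beta|$ in $t$. The argument so far applies equally to the torus $\mu^{-1}(\one)\subset\C^A$, with the same $X$. For that torus every generic $p$ occurs, with $\zeta_a=\pm p_a$. So $t_\alpha^r=\sum_\beta\pm t_\beta^rR_{\alpha\beta}/E_\beta$ identically in $t$. After clearing denominators, the coefficient of each $t_\beta^r$ has degree less than $r$. Therefore $R_{\alpha\alpha}=\pm E_\alpha$, and $R_{\alpha\beta}=0$ for $\beta\ne\alpha$. Now \eqref{relation} for $\Lambda$ reads $\zeta^{(d^\alpha)'}=\pm p^{d^\alpha}$.
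\end{proof}

\section{A Lagrangian torus and its potential}\label{sec.torus}

In this section we use $\Phi$ to construct a torus to which Proposition \ref{horn} applies, and compute its potential up to correction terms. We add one coordinate for each element of $S$, as in the extended stacky fans of \cite{J,CCIT}. Put $A=B\sqcup S$. For $s\in S$ put $b_s=s$ and $b'_s=s'$.

Let $(x_s,\theta_s)$ be action-angle coordinates on $(\C^*)^S$. On $\C^N\times(\C^*)^S$ put
$$\tilde z=\exp\Big(\sum\theta_s\beta_s\Big)z,\qquad r_s=x_s-\langle\beta_s,\mu(z)\rangle.$$
The coordinates $(\tilde z,r,\theta)$ embed this space symplectically in $(\C^N\times\R^S\times\R^S)/\Z^S$. Here the $s$th generator of $\Z^S$ acts by $g_s$ on $\tilde z$ and adds $1$ to $\theta_s$. The image contains the set where all $r_s>0$. The same holds for $M'$, and $\Phi$ commutes with the $g_s$. So $\Phi\times\mathrm{id}$ gives a symplectic embedding
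$$\hat\Phi:\mu^{-1}(Q)\to\C^N\times\C^S,$$
where $Q\subset\R^N_{\ge0}\times\R^S_{\ge0}$ is the convex set defined by $\sum_{i\le N} x_iD_i'\in\mathcal B$ and $r'_s>0$. This set contains $o=(x^0,\one)$, where $r'_s=\deg s$. Let $\Lambda^+=\hat\Phi(\mu^{-1}(o))$.

The linear relations among $b_1,\dots,b_N$ and the $b_s$ are the vectors $d=(\delta-\sum k_s\beta_s,k)$ with $\delta\in\fk$ and $k\in\R^S$. Such a vector acts by $\delta$ on $\tilde z$ and translates $\theta$ by $k$. Let $d'$ be the relation for $M'$ with the same $(\delta,k)$. Then $\hat\Phi$ matches the flows of $d'$ and $d$, and their Hamiltonians. In particular $d$ is integral if and only if $d'$ is. By Lemmas \ref{lift} and \ref{sectors},
$$|d|=|d'|,\qquad d_a=d'_a\quad(a\in J\sqcup S).$$

A class $k\in H_1(\Lambda^+)=\Z^N\oplus\Z^S$ has area $\langle k,o\rangle$, Maslov index $2|k|$, and linking number $k_i$ with $\{z_i=0\}$ for $i\in J$. Indeed, this holds for $e_1,\dots,e_N$, which bound discs in $\mu^{-1}(Q)$. It also holds for the classes $d'$, which are orbits of linear circle actions. Together these span the homology over $\Q$.

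Now remove the hyperplanes $z_i=0$ for $i\in J$, and enlarge $(\C^*)^J$ to $T^*T^J$. For each $i\in J$, replace the coordinates $x_i$ and $\theta_{y_i}$ by $x_i-m_ix_{y_i}$ and $\theta_{y_i}+m_i\theta_i$. This is a symplectomorphism of $\C^A\times T^*T^J$. It turns the action of the relation $e_i-m_ie_{y_i}$ into translation of $\theta_i$. As $\Lambda^+$ is invariant under these actions, it becomes a product $\Lambda\times T^J$, and it has the same potential as $\Lambda$.

Thus $\Lambda\subset\C^A$ is a monotone torus with $H_1(\Lambda)=\Z^A$. It satisfies the hypotheses of Proposition \ref{horn} for
$$L=\Big\{d\in\Z^A\ \Big|\ \sum d_ab_a=0\Big\},$$
with the map $d\mapsto d'$ just defined. The lattice $L$ contains a positive vector because all the normals $y_i$ occur among the $b_a$.

\begin{lemma}\label{shape}
The potential of $\Lambda$ is $W=\sum_{a\in A}\zeta_a\varphi_a$, where
$$\varphi_a=c_a+\sum_\gamma n_{a,\gamma}\,\zeta^{\gamma'},\qquad c_a=\pm1,\quad\gamma\in L.$$
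For $a\in B$ the sum is empty. For $a=s\in S$, every $\gamma$ which occurs satisfies:
\begin{enumerate}
\item $|\gamma|=0$ and $\gamma_s=-1$;
\item for $t\in S\smallsetminus\{s\}$ we have $\gamma_t\ge0$, and $\gamma_t=0$ unless $\deg t<\deg s$.
\end{enumerate}
Moreover, there is an $\epsilon_0>0$, depending only on the $b_i'$ and the radius of $\mathcal B$, such that $\varphi_s$ is constant if $s$ has minimal degree in $S$ and $\deg s<\epsilon_0$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{local} to $\Lambda\times T^J$, using the part of $Q$ where $x_i>0$ for $i\in J$. Part (2) of that lemma gives $n_{e_j}=\pm1$ for $j\in B$.

Let $s\in S\smallsetminus\{0\}$, and modify $\Phi$ as in Lemma \ref{sectors}(2). This does not change $\Lambda$. The modified map still preserves the hyperplanes $z_i=0$ for $i\in J$, since it is equivariant. Over a neighbourhood of $\bar x$ it intertwines the circles $\beta_s'$ and $\beta_s$. There $\hat\Phi$ leaves the $s$th coordinate alone and acts on the others independently of it. So there it extends, as an embedding, to all $x_s\ge0$. Let $x$ have first $N$ entries $(1-t)\bar x+tx^0$, have $x_s=0$, and have the same coordinates $r'$ as $o$ for the other elements of $S$. For small $t>0$, the part of $[o,x]$ outside $Q$ lies over the chosen neighbourhood of $\bar x$. Hence $n_{e_s}=\pm1$. For $s=0$ the same argument works with no modification of $\Phi$.

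Now let $k\in\Z^A$ be any class with $n_k\ne0$. Let $k_B\in\Z^N$ be its part in $B$, and put $\xi=k_B+\sum k_t\beta'_t\in\Q^N$. By Lemma \ref{local}(1) and continuity,
$$\langle k,x\rangle=\sum_{i\le N}\xi_ix_i+\sum_{t\in S}k_tr'_t\ge0\quad\text{on }Q.$$
So all $k_t\ge0$, and $\xi$ is nonnegative on $P'_{\tilde c}$ for all $\tilde c\in\mathcal B$.

Put $v=\sum k_ab'_a$, and write $\xi=\beta'(v)+\delta$ with $\delta\in\fk'$. Each $P'_{\tilde c}$ has a point at which $\beta'(v)$ vanishes, so $\langle\tilde c,\delta\rangle\ge0$ on $\mathcal B$. The denominators of $\delta$ are bounded in terms of the $b_i'$. Hence either $\delta=0$ or $\langle c,\delta\rangle\ge\epsilon_0$, for a constant $\epsilon_0$ as in the statement. The equation $\langle k,o\rangle=1$ reads
\begin{equation}\label{degree}
\deg v=\langle c,\delta\rangle+\sum_tk_t\deg t.
\end{equation}

If the right side is zero, then $k=\beta'(v)$ is nonnegative and supported in $B$, so $k=e_j$. Otherwise $v=s'$ for some $s\in S$. Suppose that $k_t>0$ for some $t$ with $\deg t\ge\deg s$. Then $\delta=0$ and $\beta'_s=k_B+\beta'_t$. The entries of $\beta'_s$ and $\beta'_t$ in $B$ lie in $[0,1)$, so $t=s$ and $k=e_s$. In every other case $k=e_s+\gamma'$ with $\gamma$ as described. The last assertion also follows from \eqref{degree}.
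\end{proof}

We shall need enough indices for which $\varphi_a$ is known to be constant. The set $B$ may be too small, but a product with orbifold spheres supplies more.

\begin{lemma}\label{stabilize}
After multiplying $M$ and $M'$ by a product of orbifold spheres with labels $2$, and $f$ by the identity, we may assume that there is a set $U$ with $B\subset U\subset A$ such that:
\begin{enumerate}
\item $\varphi_a$ is constant for $a\in U$, and the $b_a$ with $a\in U$ span $\ft$;
\item there is a $d^0\in L$ such that $d^0$ and $(d^0)'$ are both positive on $U$ and zero elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i\in J$ take the sphere with polytope $[-a_i,a_i]$, where $a_i=\deg y_i-\epsilon$. Extending $x^0$ by the midpoints preserves \eqref{centre}. A point $(v,k)\in\ell\oplus\Z^J$ has degree
$$\Big(\deg v-\sum|k_i|\deg y_i\Big)+\epsilon\sum|k_i|.$$
So for small $\epsilon$ the least positive degree is $\epsilon$, and it is attained at the points $(y_i,\pm e_i)$. The radius of $\mathcal B$, and hence $\epsilon_0$, can be chosen independently of $\epsilon$. Take $\epsilon<\epsilon_0$, and let $U$ consist of $B$ and these points. Then (1) holds.

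In the relation $\delta^0$ of Lemma \ref{lift}, replace $b_i$ by $\frac{m_i}2\big((y_i,e_i)+(y_i,-e_i)\big)$ for each $i\in J$. For these points $\beta'=\beta$. So the corresponding relation for $M'$ is obtained from $\delta^0$ by the same substitution. An integral multiple of our relation satisfies (2).
\end{proof}

\section{Vanishing of the corrections}\label{sec.algebra}

In this section we show that all the $\varphi_a$ are constant, and deduce the following result.

\begin{proposition}\label{zonotope}
The zonotopes $\sum_{i\in B}[0,1]D_i$ and $\sum_{i\in B}[0,1]D'_i$ in $\fk^*$ are equal.
\end{proposition}

For a Laurent polynomial $w$ and a linear form $m$ on its lattice of exponents, let $\partial_mw$ be the derivative defined by $\partial_mz^b=\langle m,b\rangle z^b$. We use the following consequence of Kouchnirenko's results \cite{Ko}; see also \cite[\S4]{DS}.

\begin{itemize}
\item[(K)] Let $w$ have generic coefficients on a given support, whose convex hull $\Delta$ has $0$ in its interior. Then $w$ has critical points. Every Laurent polynomial which is supported in $\Delta$ and vanishes at all of them equals $\partial_mw$ for some $m$.
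\end{itemize}
Indeed, by Sard's theorem the critical points are nondegenerate, so such a polynomial lies in the Jacobian ideal. Division by the $\partial_mw$ is strict for the Newton filtration, so the quotients can be taken to be constants. We need a relative version.

\begin{lemma}\label{laurent}
Let $(b_a)_{a\in A_1}$ be distinct lattice vectors, and let $v\in A_1$. Suppose that some real linear relation among them has positive coefficients for all $a\ne v$. Let $w=\sum_{a\ne v}\alpha_az^{b_a}$ have generic coefficients, and let
$$C_\alpha=\Big\{z\ \Big|\ \sum_{a\ne v}\alpha_az^{b_a}b_a\in\C b_v\Big\}.$$
Then $C_\alpha$ is not empty. Every $g=\sum_{a\in A_1}g_az^{b_a}$ which vanishes on $C_\alpha$ equals $\partial_mw$ for some $m$ with $\langle m,b_v\rangle=0$.
\end{lemma}

\begin{proof}
We may assume that the $b_a$ generate the lattice. If $b_v=0$, this is (K). Otherwise choose coordinates $z=(s,\bar z)$ such that $z^{b_v}$ is a power of $s$. Write $w=\sum w_e(s)\bar z^e$ and $g=\sum g_e(s)\bar z^e$. The set $C_\alpha$ consists of the critical points of the functions $w(s,\cdot)$. The exponents $e$ have $0$ in the interior of their convex hull. By (K), for generic $s$ there are such critical points, and there is an $m(s)$ with
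$$g_e(s)=\langle m(s),e\rangle\,w_e(s)\quad\text{for all }e.$$
These equations show that $m(s)$ is a rational function. At a pole $s_0\in\C^*$, its leading coefficient would be nonzero on at least two exponents $e$. Then two of the $w_e$ would vanish at $s_0$, which is impossible for generic $\alpha$. For $e\ne0$ the support of $g_e$ lies in that of $w_e$, so $m$ has no pole at $0$ or $\infty$ either. Hence $m$ is constant.
\end{proof}

For the rest of this section we work in the situation of Lemma \ref{stabilize}. We first restate Proposition \ref{horn} as an identity of rational functions. Each $\varphi_a$ is a function of the point $q\in\Hom(L,\C^*)$ given by $q^d=\zeta^{d'}$. Let $\F$ be the field of rational functions of $q$. Put $\nabla q^\gamma=q^\gamma\gamma$, and define an $\F$-linear map $\Theta$ on $L\otimes\F$ by
$$\Theta(d)=d+\sum_{s\in S}d_s\,\frac{\nabla\varphi_s}{\varphi_s}.$$
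Its determinant is that of the $S\times S$ matrix $\delta_{ts}+(\nabla\varphi_s)_t/\varphi_s$. By Lemma \ref{shape} this matrix is triangular, with diagonal entries $c_s/\varphi_s$. So $\Theta$ is invertible.

The map $\Theta$ is the logarithmic Jacobian of the substitution $q^d\mapsto q^d\prod\varphi_a^{d'_a}$, which is therefore dominant. So for generic $q$, the restriction of $W$ to the set of $\zeta$ over $q$ is, up to a translation of the torus, a Laurent polynomial with generic coefficients on the support $\{b'_a\}$. By (K) it has a critical point, that is, a point where $\nabla W(\zeta)=p'$ for some $p\in L_\C$.

Choose an irreducible variety of such points which dominates $\Hom(L,\C^*)$. On it $q^d=\pm p^d$ with fixed signs, by Proposition \ref{horn}. By dimension, $p$ then ranges over a Zariski dense subset of $L_\C$. We may therefore regard $\F$ as the field of rational functions on $L_\C$ generated by the monomials $p^d$, $d\in L$. We absorb the signs into the coefficients $n_{a,\gamma}$. We have
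$$\nabla W=\sum_a\zeta_a\varphi_a\,e_a+\sum_s\zeta_s(\nabla\varphi_s)'.$$
So at our points the vector $(\zeta_a\varphi_a)_a$ equals $u'$, where $\Theta(u)=p$. For $j\in U$ define a linear form $X_j$ on $L\otimes\F$ by $X_j(d)=(\Theta^{-1}d)'_j$. Then $\zeta_j=\pm X_j(p)$, and hence
\begin{equation}\label{units}
p^{d^0}=\pm\prod_{j\in U}X_j(p)^{(d^0)'_j}\quad\text{as rational functions on }L_\C.
\end{equation}

\begin{lemma}\label{constant}
Every $\varphi_a$ is constant.
\end{lemma}

\begin{proof}
Suppose not. Choose $v\in S$ of maximal degree such that $\varphi_v=c_v+\sum n_\gamma p^\gamma$ is not constant. Let $D_a$ denote the $a$th coordinate function on $L$. These functions generate a pointed cone, since $L$ contains a positive vector. We shall prove:

\smallskip
$(*)$ {\em If $i\in B$, and $D_i$ spans an extremal ray of the cone generated by the $D_a$ with $a\ne v$, then $\gamma_i\ge0$ for every $\gamma$ which occurs in $\varphi_v$.}
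\smallskip

We already know that $\gamma_t\ge0$ for $t\in S\smallsetminus\{v\}$. So $(*)$ shows that $\gamma$ is nonnegative on all extremal rays, and hence that $\gamma_a\ge0$ for all $a\ne v$. As $\gamma_v=-1$ and $|\gamma|=0$, we get $\gamma=e_a-e_v$. This is absurd, because $b_a\ne b_v$. It remains to prove $(*)$.

{\em Step 1: the forms $X_j$.} Let $L_v=\{d\in L\mid d_v=0\}$, and let $\F_v$ be the field generated by the $p^d$ with $d\in L_v$. By Lemma \ref{shape} and the choice of $v$, we have $\varphi_s\in\F_v$ for $s\ne v$. So $\Theta$ preserves $L_v\otimes\F_v$, and $X_j(L_v)\subset\F_v$.

Choose $\rho\in L_\Q$ supported on $U\cup\{v\}$, with $\rho_v=1$. Then
$$\varphi_v\Theta(\rho)=c_v\rho+\sum n_\gamma p^\gamma(\gamma+\rho).$$
Applying $X_j$ gives $X_j(\rho)=\rho'_j+\eta_j$, where
\begin{equation}\label{eta}
c_v\eta_j=\sum n_\gamma p^\gamma\big(\rho'_j-X_j(\gamma+\rho)\big).
\end{equation}
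Let $X_j^0$ be the $\F_v$-valued linear form which equals $X_j$ on $L_v$ and takes the value $\rho'_j$ on $\rho$. Since $\Theta(d^0)=d^0$, we can write $X_j^0=\tau_jD_i+Y_j$, where $\tau_j=(d^0)'_j/d^0_i>0$ and $Y_j(d^0)=0$. Then
\begin{equation}\label{X}
X_j(p)=\tau_jp_i+Y_j(p)+\eta_jp_v.
\end{equation}

{\em Step 2: a valuation.} Let $\nu$ be the order of vanishing along the hyperplane $H=\{p_i=0\}\subset L_\C$. Let $I$ be the set of $a$ for which $D_a$ is proportional to $D_i$. Every linear relation among the $D_a$ has the form $\sum\langle m,b_a\rangle D_a=0$. If $m\ne0$, it involves at least two indices in $U$, by Lemma \ref{stabilize}. Hence $I\subset U$, and $\nu(p_v)=0$. For $d\in L$, the order $\nu(p^d)$ is a fixed positive multiple of $d_i$.

The space $H$ consists of the relations among the $b_a$ with $a\in A_1=A\smallsetminus I$. Since the ray of $D_i$ is extremal, the pair $(A_1,v)$ satisfies the hypothesis of Lemma \ref{laurent}. For generic $\alpha$, each $z\in C_\alpha$ gives a point of $H$ with
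\begin{equation}\label{param}
p_a=\alpha_az^{b_a}\qquad(a\in A_1\smallsetminus\{v\}).
\end{equation}
At this point $p^d=\alpha^d$ for $d\in L_v\cap H$. So these monomials are linearly independent on $H$. It follows that the order of a linear combination of the $p^d$, $d\in L_v$, is the least order of its terms. Thus every nonzero element of $\F_v$ is a monomial times an element of order zero. Under \eqref{param}, an element of order zero restricts to a function of $\alpha$ alone.

{\em Step 3: there is no cancellation.} Let $\nu(Y_j)$ be the least order of a value of $Y_j$ on $L$. We claim that
\begin{equation}\label{min}
\nu\big(Y_j(p)+\eta_jp_v\big)=\min\big(\nu(Y_j),\nu(\eta_j)\big).
\end{equation}
This is clear if $Y_j=0$ or $\nu(\eta_j)<\nu(Y_j)$. Otherwise, divide by a monomial in $\F_v$ so that $\nu(Y_j)=0\le\nu(\eta_j)$. Restricting the coefficients of $Y_j$ to $H$ gives a nonzero linear form $\bar Y$, with coefficients depending on $\alpha$. It vanishes on $d^0\notin H$, so it is nonzero as a linear form on $H$. By \eqref{eta}, the restriction of $\eta_jp_v$ to $H$ becomes $\bar\eta(\alpha)z^{b_v}$ under \eqref{param}, where $\bar\eta$ may be zero. It does not involve $p_v$.

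If \eqref{min} fails, then $Y_j(p)+\eta_jp_v$ vanishes on $H$. Write $\bar Y|_H=\sum_{a\in A_1}t_a(\alpha)D_a$. We may take $t_v=0$. Indeed, if $b_v\ne0$, then $D_v$ is a combination of the other $D_a$ on $H$. If $b_v=0$, then $p_v$ is a free variable on $H$ which occurs in no other term, so its coefficient vanishes. Now
$$\sum_{a\ne v}t_a(\alpha)\alpha_az^{b_a}+\bar\eta(\alpha)z^{b_v}$$
vanishes on $C_\alpha$. By Lemma \ref{laurent}, $t_a(\alpha)=\langle m,b_a\rangle$ for all $a\in A_1$, with some $m$ depending on $\alpha$. Hence $\bar Y|_H=0$, a contradiction.

{\em Step 4: proof of $(*)$.} The left side of \eqref{units} vanishes on $H$, and all exponents on the right are positive. So $\nu(X_j(p))>0$ for some $j\in U$. By \eqref{X} and \eqref{min}, both $\nu(Y_j)$ and $\nu(\eta_j)$ are positive. In particular the constant $Y_j(\rho)=\rho'_j-\tau_j\rho_i$ is zero. So \eqref{eta} becomes
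$$c_v\eta_j=-\sum n_\gamma p^\gamma\big(\tau_j\gamma_i+Y_j(\gamma+\rho)\big).$$
Suppose that the least value of $\gamma_i$ is negative. The corresponding terms $n_\gamma\tau_j\gamma_ip^\gamma$ have negative order, and by Step 2 they do not cancel. All other terms have larger order. Thus $\nu(\eta_j)<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zonotope}]
The spheres in Lemma \ref{stabilize} do not change $B$, so it is enough to treat the product. By Lemma \ref{constant}, $\Theta$ is the identity and $\zeta_a=\pm p'_a$. Hence
$$\prod_{a\in A}p_a^{d_a}=\pm\prod_{a\in A}(p'_a)^{d'_a}\qquad(d\in L,\ p\in L_\C).$$
Put $D'_a(d)=d'_a$, and compare orders along hyperplanes. For each line in $L_\R^*$, the sum of the $D_a$ on that line equals the sum of the $D'_a$ on it. Since $D_s=D'_s$ for $s\in S$, the same holds with $a$ restricted to $B$. For $i\in B$, both $D_i$ and $D'_i$ are positive on $d^0$. Therefore the two zonotopes are equal in $L_\R^*$.

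The map $\delta\mapsto\delta-\sum_{i\in J}\delta_i(e_i-m_ie_{y_i})$ embeds $\fk$ in $L_\R$. For $i\in B$ it pulls $D_i$ and $D_i'$ back to the elements of $\fk^*$ with the same names. This proves the proposition.
\end{proof}

\section{From the zonotope to the polytope}

The zonotope does not separate proportional classes, and it does not see torsion in $\Pic(M)$. In this section we recover both from an index, and finish the proof.

For $E\in\Pic(M)$, let $\chi(E)$ be the index of the Dolbeault--Dirac operator of a compatible almost complex structure, twisted by $E$. By homotopy invariance of the index on orbifolds \cite{Ka}, it is preserved by $f$. For the toric K\"ahler structure it is the Euler characteristic of the sheaf cohomology of $E$. The latter is given by the standard formula
\begin{equation}\label{cohomology}
H^k(M,E)=\bigoplus_{a\in\Z^N,\ \sum a_iD_i=E}\tilde H^{k-1}(P^a;\C).
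\end{equation}
Here $P^a$ is the union of the facets of $P$ with $a_i<0$, and $\tilde H^{-1}(\emptyset)=\C$; see \cite[Proposition 4.1]{BH} for an Alexander dual form. Let $h(E)$ be the number of $a\in\Z^N_{\ge0}$ with $\sum a_iD_i=E$. The next lemma adapts the usual proof of Demazure's vanishing theorem.

\begin{lemma}\label{vanishing}
Suppose that $E$ is trivial on every $R_i$, and that its image in $\fk^*$ lies in $\sum_{i\in B}[0,1]D_i$. Then $\chi(E)=h(E)$.
\end{lemma}

\begin{proof}
Write the image of $E$ as $\sum t_iD_i$, with $t_i\in[0,1]$ for $i\in B$ and $t_i=0$ for $i\in J$. Obtain $x$ from $x^0$ by slightly decreasing the entries $i\in B$ with $t_i=0$. Then $0\le x_i-t_i<m_i$ for all $i$, and $\tilde c=\sum x_iD_i$ lies in $\mathcal B$.

Let $\sum a_iD_i=E$. Since $E$ is trivial on $R_i$, the label $m_i$ divides $a_i$. So $a_i<0$ if and only if $a_i+x_i-t_i<0$. The point $a+x-t$ lies in the affine span of $P_{\tilde c}$. If $a$ has a negative entry, this point lies outside $P_{\tilde c}$, and $P^a$ corresponds to the union of the facets visible from it. Central projection identifies this union with a convex set, so it is contractible. Hence only nonnegative $a$ contribute to \eqref{cohomology}.
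\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E$ be one of the classes $D_i$ or $D'_i$ with $i\in B$. It is trivial on all the $R_j$, and by Proposition \ref{zonotope} it lies in both zonotopes. Lemma \ref{vanishing}, applied to $M$ and to $M'$, gives
$$h(E)=\chi(E)=h'(E).$$

Suppose that some $E\in\Pic(M)$ occurs with different multiplicities in the lists $(D_i)$ and $(D'_i)$. Choose it so that $E(\delta^0)$ is minimal. By Lemma \ref{lift}(1), it is one of the classes just considered. A decomposition of $E$ into two or more members of either list uses only classes with a smaller value on $\delta^0$. So the two lists give the same number of such decompositions. Subtracting this number from $h(E)=h'(E)$ shows that the multiplicities of $E$ are equal, a contradiction.

Hence a permutation of the coordinates of $\C^N$ intertwines the two actions of $K$. It carries $Z'$ to $Z$, at the original level $[\omega]$ as at any other, and it normalizes $T^N$. It therefore descends to an isomorphism of symplectic toric orbifolds $M'\to M$. This isomorphism induces the identity on $\Hom(K,S^1)$, which by our identification is the map $f^*$. The last statement of the theorem now follows from the classification of Lerman and Tolman.
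\end{proof}

\end{document}
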